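\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\geK}{\succeq_{\K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{span}
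\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\maxq}{maxq}
\DeclareMathOperator{\fevc}{fevc}

\title[Grothendieck covers from a determinant]{%
  Grothendieck Covers from a Determinant:\\
  a Short Proof of Simultaneous Approximation\\
  for Generalized Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetto Proen\c{c}a, de Carli Silva, Sato, and Tun\c{c}el showed that a
rounding algorithm for maximizing a quadratic form over sign vectors also
yields sparse, certified, approximate solutions to a dual covering problem.
We give a short proof of their main theorem. In place of the
Batson--Spielman--Srivastava sparsifier, we read the samples once and keep
those that pass a threshold test. The analysis of this test consists of
bounding one determinant from above and from below. The only outside results
we use are conic duality and the Golden--Thompson inequality. The argument
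also lowers the number of samples from \(O(n^2\log n)\) to \(O(n\log n)\) for
every cone of positive semidefinite instances, and it treats polyhedral cones
at the same time.
\end{abstract}

\maketitle

\section{Introduction}

The algorithms of Goemans and Williamson~\cite{GW95} and
Nesterov~\cite{Nes98} round the solution of a semidefinite program to one good
sign vector. Benedetto Proen\c{c}a, de Carli Silva, Sato, and
Tun\c{c}el~\cite{BCST24} proved that repeated rounding achieves more. It
approximately solves a covering problem with exponentially many variables, and
the cover and the sign vector certify each other. This paper gives a simpler
proof of that result.

We begin with the basic example. To cover a positive semidefinite
\(n\times n\) matrix \(Z\) is to choose weights \(y_s\ge0\) for
\(s\in\{\pm1\}^n\) with \(\sum_s y_s ss\T\succeq Z\), at cost \(\sum_s y_s\).
Random hyperplane rounding of a matrix \(Y\succeq0\) with unit diagonal
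satisfies \(\E[ss\T]\succeq\frac2\pi Y\)~\cite{Nes98}, and the general theorem
then reads as follows.

\begin{theorem}[Tensor Sign Covering Theorem, {\cite{BCST24}}]
\label{thm:example}
Fix \(\beta\in(0,2/\pi)\). Given \(Z\succeq0\), one can find with high
probability, in polynomial time and from \(O(n\log n)\) random hyperplanes, a
cover of \(Z\) by \(O(n)\) sign vectors whose cost is at most \(1/\beta\)
times the minimum.
\end{theorem}

We now describe the setting of~\cite{BCST24}. Let \(\Sym^n\) be the space of
real symmetric matrices with the trace inner product, and let \(\Sym^n_+\) be
the positive semidefinite cone. A closed convex cone \(\D\subseteq\Sym^n\)
specifies the feasible sign vectors and their relaxation:
\[
  \cF\coloneqq\{s\in\{\pm1\}^n : ss\T\in\D\},
  \qquad
  \cE\coloneqq\{Y\in\D : \diag(Y)=\ones\}.
\]
A second closed convex cone \(\K\subseteq\Sym^n\) specifies the objective
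functions. With \(\D^*\) denoting the dual cone of \(\D\), we assume
throughout that
\begin{equation}
\label{eq:assumptions}
  \D\subseteq\Sym^n_+,\qquad
  \{0\}\ne\K\subseteq\D^*,\qquad
  \cE\cap\inter(\D)\ne\emptyset .
\end{equation}
These conditions follow from the standing assumptions
of~\cite[Appendix~A]{BCST24}.

Write \(X\geK X'\) if \(\ip{W}{X}\ge\ip{W}{X'}\) for all \(W\in\K\), and set
\(\K^*\coloneqq\{Z\in\lin(\K):Z\geK0\}\). Thus \(X\geK0\) for all \(X\in\D\).
A \emph{cover} of \(Z\in\Sym^n\) is a vector \(y\in\R_+^{\cF}\) with
\(\sum_s y_s ss\T\geK Z\), and its \emph{cost} is \(\ones\T y\). For
\(W\in\K\) and \(Z\in\K^*\), the two problems are
\[
  \maxq(W)\coloneqq\max\{s\T Ws : s\in\cF\},
  \qquad
  \fevc(Z)\coloneqq\min\{\ones\T y : y\text{ is a cover of }Z\}.
\]
A \emph{randomized rounding algorithm} \(\Xi\) assigns to each \(Y\in\cE\) a
distribution \(\Xi_Y\) on \(\cF\). We fix one, together with a number
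\(\alpha>0\) such that
\begin{equation}
\label{eq:rounding}
  \E_{s\sim\Xi_Y}[ss\T]\geK\alpha Y
  \qquad\text{for every }Y\in\cE .
\end{equation}
The largest such \(\alpha\) is the \emph{rounding constant} of \(\Xi\), and it
is at most \(1\) (Appendix~\ref{app:conic}). Covers whose cost is within a
factor of about \(1/\alpha\) of the minimum are called \emph{Grothendieck
covers}. A \emph{\(\beta\)-certificate} (Definition~\ref{def:certificate})
consists of a solution to each problem and a proof that both are within a
factor \(\beta\) of optimal.

\begin{theorem}[Main Semidefinite Theorem]
\label{thm:main}
Suppose that \(\K\subseteq\Sym^n_+\), and fix \(\beta\in(0,\alpha)\). There is
a randomized polynomial-time algorithm that receives either \(W\in\K\) or
\(Z\in\K^*\), completes it to a pair \((W,Z)\in\K\times\K^*\), and outputs a
\(\beta\)-certificate for this pair with probability at least
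\(1-(3n)^{-4}\). It draws \(O(n\log n)\) samples from \(\Xi\), and its cover
has support size \(O(n)\).
\end{theorem}

This contains the theorem of the same name in~\cite{BCST24}, where the sample
bound is \(O(n^2\log n)\) in general and \(O(n\log n)\) for \(\K=\Sym^n_+\).
Theorem~\ref{thm:example} is the case \(\D=\K=\Sym^n_+\). As in~\cite{BCST24},
``polynomial time'' presupposes that one can sample from \(\Xi\) and nearly
solve convex programs over the two cones in polynomial time.

\begin{remark}[Main Polyhedral Theorem]
When \(\K\) is generated by \(d\) matrices, the same proof with one step
omitted gives the support bound \(O(\log d+\log n)\) of~\cite{BCST24}; see
Theorem~\ref{thm:polyhedral}.
\end{remark}

The proof in~\cite{BCST24}, which is the only one we know of, has three parts.
It develops a duality theory for perturbed relaxations. It applies the scalar
Chernoff, matrix Chernoff, or matrix Bernstein inequality, according to the
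cone. Finally, it invokes linear-size spectral
sparsification~\cite{BSS12,CHS16}.

Our proof uses the fact that a cover needs only a \emph{lower} bound, and can
afford an \emph{additive} error. Suppose for now that \(I\in\D\). Rounding
\((1-\eps)Y+\eps I\) instead of \(Y\) creates a surplus of \(\alpha\eps I\) in
expectation. Part of this surplus pays for the sampling error, through a
single tail bound. Another part serves as the opening balance of an account.
We go through the samples in order. A sample that is small relative to the
current balance is discarded and charged to the account. Any other sample is
kept with extra weight, which is credited to the account. The balance stays
positive definite by design, and its determinant shows that few samples are
kept. This is Proposition~\ref{prop:thinning}, the main new step.

\subsection*{Additional Related Work}

The framework, the relaxations, the plan of sampling and then sparsifying, and
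the averaging argument in Proposition~\ref{prop:certificate} are
from~\cite{BCST24}. Mixing the solution with \(I\) comes from the same
authors' work on fractional cut covers~\cite{BCST23}; in~\cite{BCST26} they
apply it after solving the relaxation of a maximum cut instance, as we do for
all inputs. Our tail bound is the argument of Ahlswede and Winter~\cite{AW02},
with the additive shift familiar from ridge leverage score sampling (see,
e.g., \cite{CMP16}). When \(I\notin\D\), we replace \(I\) by a matrix of
nearly maximum determinant, following Kiefer and Wolfowitz~\cite{KW60}.

Proposition~\ref{prop:thinning} has several relatives. Keeping a slack matrix
positive definite is the lower barrier of Batson, Spielman, and
Srivastava~\cite{BSS12}. One-sided results based on their method appear
in~\cite{BDM14}, with a trace constraint, and in~\cite{BSU23}, with equal
weights. Elbassioni and Makino~\cite{EM18} find sparse solutions of covering
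semidefinite programs with a logarithmic potential. Closest to our argument is
the work of Cohen, Musco, and Pachocki~\cite{CMP16}. They bound sums of online
leverage scores by the growth of a determinant, and they give a randomized
one-pass form of the two-barrier method, derandomized in~\cite{BDMMUWZ20}. A
threshold test against inverse slack matrices also occurs in the partial
coloring argument of Vaughn~\cite{Vau26}. We have not found our rule, in which
the determinant alone controls both the size and the cost, in the literature.

\section{Relaxations and Certificates}

\begin{definition}[{\cite{BCST24}}]
\label{def:certificate}
A \emph{\(\beta\)-certificate} for \((W,Z)\in\K\times\K^*\) is a tuple
\((\rho,\mu,s,y,x)\) in which
\begin{enumerate}[label=(\roman*)]
\item \(\rho,\mu\ge0\) and \(\rho\mu=\ip{W}{Z}\);
\item \(s\in\cF\) and \(s\T Ws\ge\beta\rho\);
\item \(y\) is a cover of \(Z\) of cost at most \(\mu/\beta\);
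\item \(x\in\R^n\), \(\ones\T x\le\rho\), and \(\Diag(x)-W\in\D^*\).
\end{enumerate}
\end{definition}

Item (iv) gives \(\maxq(W)\le\rho\). If \(\rho>0\), it follows that every
cover of \(Z\) costs at least \(\ip{W}{Z}/\rho=\mu\). So both \(s\) and \(y\)
are within a factor \(\beta\) of optimal. A zero input is answered by
\(W=Z=0\) and the certificate \((0,0,s,0,0)\), where \(s\) is any sample. From
now on the input is nonzero, and our certificates will have \(\rho,\mu>0\).

For input \(W\) and input \(Z\), respectively, we use the primal-dual pairs
\begin{align}
\label{eq:sdp-W}
  &\max\{\ip{W}{Y}:Y\in\cE\}
   =\min\{\ones\T x:\Diag(x)-W\in\D^*\},\\
\label{eq:sdp-Z}
  &\min\{m\ge0: X\in\D,\ \diag(X)=m\ones,\ X\geK Z\}\\
  &\qquad\qquad
   =\max\{\ip{W}{Z}:W\in\K,\ \Diag(x)-W\in\D^*,\ \ones\T x\le1\}.\notag
\end{align}
Let \(\eps\in(0,1)\), and solve the relevant pair to within a factor
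\(1-\eps\). In the first case, put \(m\coloneqq1\) and let \(Z\) be the
orthogonal projection of \(Y\) onto \(\lin(\K)\). In the second, put
\(Y\coloneqq X/m\). Either way we have \((W,Z)\in\K\times\K^*\), \(Y\in\cE\),
\(m>0\), and \(x\in\R^n\) with
\begin{equation}
\label{eq:solution}
  mY\geK Z,\qquad
  \Diag(x)-W\in\D^*,\qquad
  \ip{W}{Z}\ge(1-\eps)\,m\,\ones\T x>0 .
\end{equation}
The routine verification is in Appendix~\ref{app:conic}. It remains to cover
\(Y\) cheaply.

\begin{proposition}
\label{prop:certificate}
Assume \eqref{eq:solution}, and let \(\bar y\) be a cover of \(Y\) of cost at
most \((1-\eps)/\beta\). Put \(\rho\coloneqq\ones\T x\),
\(\mu\coloneqq\ip{W}{Z}/\rho\), and \(y\coloneqq m\bar y\), and let \(s\)
maximize \(s\T Ws\) over \(\supp(y)\). Then \((\rho,\mu,s,y,x)\) is a
\(\beta\)-certificate for \((W,Z)\).
\end{proposition}

\begin{proof}
Items (i) and (iv) are clear. By \eqref{eq:solution}, \(y\) covers \(Z\) and
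\(\ones\T y\le(1-\eps)m/\beta\le\mu/\beta\), which is (iii). Item (ii) follows
from
\(
  0<\rho\mu=\ip{W}{Z}\le\sum_{v\in\cF}y_v\,v\T Wv\le(\mu/\beta)\,s\T Ws .
\)
\end{proof}

\section{One-Sided Rounding and Sparsification}

We measure all errors against one positive definite matrix \(C\in\cE\) such
that
\begin{equation}
\label{eq:center}
  s\T C^{-1}s\le5n,
  \quad\text{or equivalently}\quad
  ss\T\preceq5nC,
  \qquad\text{for every }s\in\cF .
\end{equation}
The proofs in~\cite{BCST24} assume that \(I\in\D\), and in that case we take
\(C\coloneqq I\). The next proposition serves only to remove this assumption.
It calls for one convex program~\cite{VBW98}, which depends on \(\D\) but not
on the input.

\begin{proposition}
\label{prop:center}
Every \(C\in\cE\) with \(\det C\ge\frac12\max_{Y\in\cE}\det Y\) satisfies
\eqref{eq:center}.
\end{proposition}

\begin{proof}
By \eqref{eq:assumptions}, \(\det C>0\). For \(s\in\cF\), the matrix
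\((nC+ss\T)/(n+1)\) lies in \(\cE\) and has determinant
\((1+1/n)^{-n}(1+s\T C^{-1}s/n)\det C\). Hence \(1+s\T C^{-1}s/n\le2e<6\).
\end{proof}

Sampling loses a small multiple of \(C\). This is a standard estimate, proved
in Appendix~\ref{app:concentration}.

\begin{proposition}
\label{prop:sampling}
Let \(C\in\Sym^r\) be positive definite, and let \(\delta\in(0,1)\). Let
\(X_1,\dots,X_N\) be i.i.d.\ random matrices with mean \(M\) and
\(0\preceq X_t\preceq LC\). Then
\[
  \frac1N\sum_{t=1}^NX_t\succeq(1-\delta)M-\delta C
\]
fails with probability at most \(r\exp\bigl(-\delta^2N/(2L+2)\bigr)\).
\end{proposition}

Discarding all but \(O(L)\) of the samples loses another small multiple of
\(C\).

\begin{proposition}[One-Pass Sparsification]
\label{prop:thinning}
Let \(C\in\Sym^n\) be positive definite, let \(L>0\) and
\(\delta\in(0,\frac15]\), and let \(N\ge q\coloneqq L/\delta^3\). Suppose that
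\(v_1,\dots,v_N\in\R^n\) satisfy \(v_t\T C^{-1}v_t\le L\). Starting from
\(P_0\coloneqq\delta C\), define
\[
  \ell_t\coloneqq v_t\T P_{t-1}^{-1}v_t,\qquad
  c_t\coloneqq
  \begin{cases}
    1/q&\text{if }\ell_t>\delta q\quad\text{(keep)},\\
    -1/N&\text{if }\ell_t\le\delta q\quad\text{(discard)},
  \end{cases}
  \qquad
  P_t\coloneqq P_{t-1}+c_tv_tv_t\T .
\]
Let \(S\) be the set of kept indices, and put \(\lambda\coloneqq1/q+1/N\).
Then
\[
  \lambda\sum_{t\in S}v_tv_t\T\succeq\frac1N\sum_{t=1}^Nv_tv_t\T-\delta C,
  \qquad
  |S|\le2q,
  \qquad
  \lambda|S|\le1+5\delta .
\]
\end{proposition}

\begin{proof}
Put \(u_t\coloneqq\delta qc_t\in[-\delta,\delta]\). In both cases of the rule,
\(c_t\ell_t\ge u_t\). If \(P_{t-1}\succ0\), then
\(P_{t-1}^{-1/2}P_tP_{t-1}^{-1/2}\) has eigenvalues \(1,\dots,1\) and
\(1+c_t\ell_t\ge1+u_t>0\). So, by induction,
\[
  P_t\succ0\qquad\text{and}\qquad\det P_t\ge(1+u_t)\det P_{t-1}.
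\]
Since
\(P_N=\delta C+\lambda\sum_{t\in S}v_tv_t\T-\frac1N\sum_{t=1}^Nv_tv_t\T\), the
first claim follows.

Let \(a\coloneqq|S|/q\) be the total credit and \(b\coloneqq1-|S|/N\le1\) the
total charge. As \(\ln(1+u)\ge u-u^2\ge u-\delta|u|\) for \(|u|\le\delta\),
\[
  \ln\frac{\det P_N}{\det P_0}
  \ge\sum_{t=1}^N\bigl(u_t-\delta|u_t|\bigr)
  =\delta q\bigl((1-\delta)a-(1+\delta)b\bigr).
\]
On the other hand, applying \(\ln u\le u-1\) to the eigenvalues of
\(P_0^{-1}P_N\) gives
\[
  \ln\frac{\det P_N}{\det P_0}
  \le\ip{P_0^{-1}}{P_N-P_0}
  =\frac1\delta\sum_{t=1}^Nc_t\,v_t\T C^{-1}v_t
  \le\frac{aL}{\delta}
  =\delta q\cdot\delta a .
\]
Thus \((1-2\delta)a\le(1+\delta)b\), and so \(a\le(1+5\delta)b\) because
\(\delta\le\frac15\). Therefore \(|S|=qa\le2q\) and
\(\lambda|S|=a+1-b\le1+5\delta\).
\end{proof}

\section{Simultaneous Approximation Algorithms}

Set
\[
  \eps\coloneqq\frac{1-\beta/\alpha}{4}
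  \qquad\text{and}\qquad
  \delta\coloneqq\frac{\alpha\eps}{5}=\frac{\alpha-\beta}{20}\le\frac1{20}.
\]
For Theorem~\ref{thm:main}, let \(C\) be as in \eqref{eq:center}, and put
\(L\coloneqq5n\) and \(N\coloneqq\lceil L\delta^{-3}\ln(3n)\rceil\). The
algorithm is as follows.
\begin{enumerate}
\item Nearly solve \eqref{eq:sdp-W} or \eqref{eq:sdp-Z} to obtain
  \((W,Z,Y,m,x)\) as in \eqref{eq:solution}.
\item Draw \(v_1,\dots,v_N\) independently from \(\Xi_{(1-\eps)Y+\eps C}\).
\item Run the rule of Proposition~\ref{prop:thinning}. Let \(p\in\R_+^{\cF}\)
  give weight \(\lambda\) to each kept sample, counted with multiplicity.
\item Output the tuple of Proposition~\ref{prop:certificate} for
  \(\bar y\coloneqq p/(\alpha(1-\eps)^2)\).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm draws \(N=O(n\log n)\) samples, and step~(3) solves one linear
system for each. By Proposition~\ref{prop:thinning},
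\(|\supp(p)|\le10n/\delta^3\) and \(\ones\T p\le1+5\delta\le1+\eps\).

Let \(M\coloneqq\E[v_1v_1\T]\), and apply Proposition~\ref{prop:sampling} to
\(X_t\coloneqq v_tv_t\T\). Since
\(\delta^2N/(2L+2)\ge\ln(3n)/(4\delta)\ge5\ln(3n)\), its conclusion holds with
probability at least \(1-(3n)^{-4}\). Assume that it does. As
\(\K\subseteq\Sym^n_+\), the relation \(\succeq\) implies \(\geK\), so
Proposition~\ref{prop:thinning} gives
\begin{equation}
\label{eq:key}
  \sum_{s\in\cF}p_s\,ss\T\geK(1-\delta)M-2\delta C .
\end{equation}
By \eqref{eq:rounding}, \(M\geK\alpha(1-\eps)Y+5\delta C\). Since \(Y\geK0\)
and \(C\geK0\), it follows that
\[
  \sum_{s\in\cF}p_s\,ss\T
  \geK\alpha(1-\delta)(1-\eps)Y+(3-5\delta)\delta C
  \geK\alpha(1-\eps)^2Y .
\]
Hence \(\bar y\) covers \(Y\). Since
\(\alpha(1-\eps)^4\ge\alpha(1-4\eps)=\beta\), its cost is at most
\[
  \frac{1+\eps}{\alpha(1-\eps)^2}
  \le\frac{1-\eps}{\alpha(1-\eps)^4}
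  \le\frac{1-\eps}{\beta}.
\]
Proposition~\ref{prop:certificate} completes the proof.
\end{proof}

We turn to polyhedral cones, which need not lie in \(\Sym^n_+\). Let
\(\cA(w)\coloneqq\sum_{i=1}^dw_iA_i\) with \(A_i\in\Sym^n\), so that
\(\cA^*(X)_i=\ip{A_i}{X}\), and let \(\K\coloneqq\cA(\R^d_+)\). Then
\(X\geK X'\) means \(\cA^*(X)\ge\cA^*(X')\). As in~\cite{BCST24}, a
\(\beta\)-certificate for \((w,z)\in\R^d_+\times\R^d_+\) is one for
\((\cA(w),Z)\), where \(Z\in\K^*\) and \(\cA^*(Z)\ge z\).

We scale the \(A_i\) so that
\begin{equation}
\label{eq:scaling}
  s\T A_is\le1\qquad\text{for every }s\in\cF\text{ and every }i .
\end{equation}
This convention is implicit in the use of Chernoff's bound in~\cite{BCST24}.
Without it, the parameter \(\kappa\) below would carry no information; see
Section~\ref{sec:conclusion}.

\begin{theorem}[Main Polyhedral Theorem]
\label{thm:polyhedral}
Let \(\K=\cA(\R^d_+)\), scaled as in \eqref{eq:scaling}. Suppose that
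\(I\in\D\) and \(\cA^*(I)\ge\kappa\ones\) for some \(\kappa>0\), and fix
\(\beta\in(0,\alpha)\). There is a randomized polynomial-time algorithm that
receives either \(w\in\R^d_+\) or \(z\in\R^d_+\), completes it to a pair
\((w,z)\), and outputs a \(\beta\)-certificate for this pair with probability
at least \(1-(3n)^{-4}\). The number of samples and the support size are
\(O(\log d+\log n)\), with a constant that depends only on \(\kappa\) and
\(\alpha-\beta\).
\end{theorem}

\begin{proof}
Appendix~\ref{app:conic} provides \eqref{eq:solution} with \(W=\cA(w)\) and
\(\cA^*(Z)\ge z\). Run the algorithm with \(C\coloneqq I\),
\(L\coloneqq\max\{1,1/\kappa\}\), and
\(N\coloneqq\lceil L\delta^{-3}\ln(3nd)\rceil\). In place of step~(3), let
\(p\) give weight \(1/N\) to every sample. The \(d\times d\) matrices
\(X_t\coloneqq\Diag(\cA^*(v_tv_t\T))\) satisfy
\(0\preceq X_t\preceq L\Diag(\cA^*(I))\). So Proposition~\ref{prop:sampling}
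yields \eqref{eq:key}, except with probability \(d(3nd)^{-5}\le(3n)^{-4}\).
The rest of the previous proof applies unchanged.
\end{proof}

\section{Boolean 2-CSP}

We check that Theorem~\ref{thm:polyhedral} covers the applications
in~\cite{BCST24}. Encode an assignment to \(n\ge2\) Boolean variables by
\(s\in\{\pm1\}^{\{0,\dots,n\}}\), where variable \(i\) is true if \(s_i=s_0\).
For distinct variables \(i\) and \(j\), the four quadratic forms
\(\frac14(s_0\pm s_i)(s_0\pm s_j)\) are the indicators of their four joint
values. Let \(\D\) consist of the positive semidefinite matrices that have
nonnegative inner product with the matrix of each such form. Each of these
matrices has trace \(\frac14\), so \(I\in\inter(\D)\).

The indicator of a satisfiable constraint \(f\) on at most two variables is a
nonempty sum of these forms. Its matrix \(A_f\) therefore lies in \(\D^*\),
satisfies \eqref{eq:scaling}, and has trace at least \(\frac14\). There are
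\(O(n^2)\) distinct constraints. Hence Theorem~\ref{thm:polyhedral} applies
with \(\kappa=\frac14\), and gives certified covers by \(O(\log n)\)
assignments for every rounding algorithm and every \(\beta\) below its
rounding constant.

\section{Concluding Remarks and Future Directions}
\label{sec:conclusion}

The order of the support in Theorem~\ref{thm:main} is optimal, as observed
in~\cite{BCST24}: for \(\K=\Sym^n_+\), a cover of \(I\) must span \(\R^n\).
The sample bound cannot be improved for algorithms like ours, which build the
cover from independent samples of one distribution. Indeed, let \(\Xi_I\) be
uniform on the columns \(h_1,\dots,h_n\) of a Hadamard matrix, so that
\(\E[ss\T]=I\). A cover of \(I\) by samples from \(\Xi_I\) needs every column,
and collecting them all takes \(\Omega(n\log n)\) draws.

The same vectors show that \eqref{eq:scaling} cannot be dropped. Let \(n>32\),
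and say that a sign vector is \emph{near} \(h_i\) if it differs from
\(\pm h_i\) in at most two entries. Let \(\D\) be generated by the nonnegative
diagonal matrices and all \(ss\T\) with \(s\) near some \(h_i\). This cone is
full-dimensional, and \(\cE\) is the convex hull of these matrices \(ss\T\).
So there is a rounding algorithm with \(\alpha=1\). For
\(A_i\coloneqq h_ih_i\T/n\) we have \(\kappa=1\), and \(z=\ones\) has a cover
of cost \(1\). But \(s\T A_is\le16/n\) for every \(s\in\cF\) that is not near
\(h_i\). Hence every cover of cost at most \(2\) has support size at least
\(n\).

The simpler proof has a price in the hidden constant. Our support bound is
\(O(n/(\alpha-\beta)^3)\), whereas spectral sparsification gives
\(O(n/(1-\beta/\alpha)^2)\). This makes no difference for fixed \(\alpha\) and
\(\beta\), but it would be interesting to match the latter bound with an
equally simple rule.

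\appendix

\section{The Conic Relaxations}
\label{app:conic}

We verify \eqref{eq:sdp-W}, \eqref{eq:sdp-Z}, and \eqref{eq:solution} using
the conic duality theorem~\cite[Lecture~2]{BN01}: if a conic program has
finite value and a feasible point that lies in the interior of each of its
cones, then its dual attains the same value. Fix
\(Y^\circ\in\cE\cap\inter(\D)\), so that \(\ip{W}{Y^\circ}>0\) for every
nonzero \(W\in\K\). Let \(\pi\) be the orthogonal projection onto
\(\lin(\K)\). It preserves inner products with elements of \(\K\), so
\(X\geK\pi(X)\in\K^*\) for every \(X\in\D\).

\smallskip\noindent\emph{Input \(W\ne0\).}
The set \(\cE\) is compact and \(Y^\circ\) is strictly feasible, so
\eqref{eq:sdp-W} holds with a positive value. Feasible \(Y\) and \(x\) with
\(\ip{W}{Y}\ge(1-\eps)\ones\T x\) give \eqref{eq:solution} for \(m=1\) and
\(Z=\pi(Y)\). Also, pairing \eqref{eq:rounding} with \(W\) at an optimal \(Y\)
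shows that \(\alpha\le1\).

\smallskip\noindent\emph{Input \(Z\ne0\).}
The cone \(\{X:X\geK0\}\) contains \(\D\) and has dual \(\K\). Thus
\(X=mY^\circ\) is strictly feasible for large \(m\), and \eqref{eq:sdp-Z}
holds. Since \(0\ne Z\in\K^*\), some \(W\in\K\) has \(\ip{W}{Z}>0\). A small
multiple of \((W,\lambda_{\max}(W)\ones)\) is feasible because
\(\Sym^n_+\subseteq\D^*\), so the value is positive. Feasible \((m,X)\) and
\((W,x)\) with \(\ip{W}{Z}\ge(1-\eps)m\) give \eqref{eq:solution} for
\(Y=X/m\), since \(1\ge\ones\T x\ge\ip{W}{Y^\circ}>0\).

\smallskip\noindent\emph{Inputs to Theorem~\ref{thm:polyhedral}.}
Each \(A_i\) has positive trace. Given \(w\ne0\), use the first case with
\(W\coloneqq\cA(w)\ne0\), and put \(z\coloneqq\cA^*(Z)\). Given \(z\ne0\),
replace the constraint \(X\geK Z\) in \eqref{eq:sdp-Z} by \(\cA^*(X)\ge z\).
The dual then maximizes \(z\T w\), with \(w\ge0\) and \(W=\cA(w)\). Since
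\(\cA^*(Y^\circ)>0\), the argument of the second case gives feasible solutions
with \(z\T w\ge(1-\eps)m>0\). For \(Z\coloneqq\pi(X)\) we get
\(\cA^*(Z)\ge z\) and \(\ip{W}{Z}\ge z\T w\), so \eqref{eq:solution} holds
again.

\section{The Concentration Bound}
\label{app:concentration}

The Golden--Thompson inequality~\cite{Gol65,Tho65} states that
\(\Tr e^{A+B}\le\Tr(e^Ae^B)\) for all symmetric matrices \(A\) and \(B\).

\begin{proof}[Proof of Proposition~\ref{prop:sampling}]
Put \(B_t\coloneqq(M+C)^{-1/2}(X_t+C)(M+C)^{-1/2}\) and
\(\theta\coloneqq\delta/(L+1)\). Then \(\E B_t=I\) and
\(0\preceq\theta B_t\preceq\delta I\), and the desired inequality is
equivalent to \(\sum_tB_t\succeq(1-\delta)NI\). Since
\(e^{-u}\le1-(1-\delta/2)u\) for \(u\in[0,\delta]\), we have
\(\E e^{-\theta B_t}\preceq e^{-(1-\delta/2)\theta}I\). Removing one summand
at a time, by the Golden--Thompson inequality and independence, we obtain
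\[
  \E\Tr\exp\Bigl(-\theta\sum_{t=1}^NB_t\Bigr)\le r\,e^{-(1-\delta/2)\theta N}.
\]
If the desired inequality fails, this trace exceeds
\(e^{-(1-\delta)\theta N}\). By Markov's inequality, that happens with
probability at most \(re^{-\delta\theta N/2}\).
\end{proof}

\end{document}
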